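\documentclass[reqno, 11pt]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{The $k$-free diffraction power law via a random lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, from the prime number theorem, of the Rome--Sofos power
law for the diffraction of the $k$-free integers. We also correct the exponent
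in its stated error term.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In the theory of aperiodic order, the long-range density fluctuations of a
point set are measured by the mass that its diffraction measure places near the
origin (see~\cite{BG}). For the $k$-free integers this mass is an explicit
arithmetic sum. Baake, Moody and Pleasants~\cite[Theorem~5]{BMP} showed that
their diffraction measure $\nu_k$ is concentrated on the rationals, and that a
reduced fraction $a/q$ has mass $w(q)/\zeta(k)^2$, where
\[
w(q):=
\begin{cases}
\prod_{p\mid q}(p^k-1)^{-2} & \text{if $q$ is $(k+1)$-free},\\
0 & \text{otherwise}.
\end{cases}
\]
The quantity to be estimated is therefore
\begin{equation}\label{eq:Z}
Z_k(\epsilon):=\frac{\nu_k((0,\epsilon])}{\nu_k(\{0\})}
=\sum_{\substack{a,q\in\N,\ \gcd(a,q)=1\\ a/q\leq\epsilon}} w(q).
\end{equation}

Baake and Coons~\cite{BC} found that $Z_k(\epsilon)=\epsilon^{2-1/k+o(1)}$, and
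Rome and Sofos~\cite{RS} sharpened this to an asymptotic formula. We give a
simpler proof of that formula.

\begin{theorem}\label{thm:main}
Let $k\geq2$ be an integer. Then
\[
Z_k(\epsilon)=\frac{c_k}{2k}\,\epsilon^{2-1/k}
\left(1+o\big(\epsilon^{1/(2k)}\big)\right)\qquad(\epsilon\to0^+),
\]
where
\begin{equation}\label{eq:ck}
c_k:=\frac{2k}{2k-1}\,\frac{\zeta(2-1/k)}{\zeta(2)}\,\zeta(k)^2
\prod_p\left(1-\frac{2p}{(p+1)p^k}\right)>0.
\end{equation}
More precisely, there is an absolute constant $\gamma>0$ for which the term
$o(\epsilon^{1/(2k)})$ is
\begin{equation}\label{eq:explicit}
O_k\left(\epsilon^{1/(2k)}\exp\left\{-\gamma k^{-1}
(\log 1/\epsilon)^{3/5}(\log\log 1/\epsilon)^{-1/5}\right\}\right).
\end{equation}
\end{theorem}

This differs from the printed statement of~\cite[Theorem~1.1]{RS} in one
respect: the relative error is given there as $o(\epsilon^{1/k})$.
\emph{With that exponent the statement is false for every $k$}, because the
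jumps of $Z_k$ are too large; we prove this in Proposition~\ref{prop:jump}. The
proof in~\cite[\S2.2]{RS} arrives at a main term of order $N^{-2+1/k}$ and an
error $o(N^{-2+1/(2k)})$, where $N=\lfloor1/\epsilon\rfloor$. What it
establishes is thus Theorem~\ref{thm:main}, with the same constant $c_k$ and the
same saving~\eqref{eq:explicit}.

Information on the zeros of $\zeta$ passes through our argument with no further
work. The first part of the next result is~\cite[Theorem~1.2]{RS}. We write
$M(z):=\sum_{d\leq z}\mu(d)$.

\begin{theorem}\label{thm:RH}
The estimate
\[
Z_k(\epsilon)=\frac{c_k}{2k}\,\epsilon^{2-1/k}
+O_{\theta,\delta}\big(\epsilon^{2-\theta/k-\delta}\big)\qquad(0<\epsilon\leq1)
\]
holds for all $k\geq2$ and $\delta>0$ in each of the following cases.
\begin{enumerate}
\item The Riemann hypothesis is true and $\theta=11/35$.
\item We have $\theta=1/(3-\sigma)$, where $\sigma\in[1/2,1)$ is such that
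$M(z)\ll_\delta z^{\sigma+\delta}$ for all $\delta>0$.
\end{enumerate}
\end{theorem}

The condition on $\sigma$ is classically equivalent to $\zeta(s)\neq0$ for
$\Re s>\sigma$. The recent preprint~\cite{OAI} asserts this with $\sigma=7/8$,
which would lower the relative error in Theorem~\ref{thm:main} to
$O_{k,\delta}(\epsilon^{9/(17k)-\delta})$. None of our proofs depends on that
preprint.

\subsection{The random lattice approach}
The argument of Rome and Sofos replaces $\epsilon$ by the reciprocal of an
integer, removes the condition $\gcd(a,q)=1$ by M\"obius inversion, and
evaluates the resulting sums $z_k(c)$ through a factorisation into $2k$
variables. It then takes Walfisz's estimate for square-free numbers and extends
it twice, first to integers coprime to a varying modulus and then to
multiplicative weights. We need none of these stages, and we do not quote any
estimate for square-free numbers in proving Theorem~\ref{thm:main}. Our steps
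are as follows.
\begin{enumerate}
\item (\textit{Randomisation}) The weight $w(q)$ is the probability that $q$
divides $T^k$, where $T$ is a product of independently chosen primes. So
$Z_k(\epsilon)$ is the expected number of points of the lattice $T^{-k}\Z$ in
$(0,\epsilon]$. This is Lemma~\ref{lem:random}.
\item (\textit{Analysing $T$}) By independence, the law of $T$ is described by
one Euler product, from which $c_k$ can be read off (Lemma~\ref{lem:euler}).
Partial summation then reduces the theorem to Proposition~\ref{prop:R}.
\item (\textit{Cancellation in the M\"obius function}) In \S\ref{s:mobius} we
prove Proposition~\ref{prop:R} by the hyperbola method.
\end{enumerate}
These steps are elementary, and they bound the error in terms of $M$. The only
further input for the asymptotic formula is the prime number theorem in the form
$M(z)=o(z)$. Inserting the standard quantitative form of that theorem instead
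gives~\eqref{eq:explicit}.

The ingredients have the following origins. A decomposition of $\nu_k$ into
Dirac combs on lattices already occurs in the proof of~\cite[Theorem~5]{BMP}.
Our observation is that the weights, once normalised, are the law of a sequence
of independent choices, and that this removes the combinatorics from the
problem. In particular, the sum $z_k(c)$ of Rome and Sofos turns out to be
$\Prob(T^k\geq c)$, so for $\epsilon=1/N$ our Lemma~\ref{lem:random} is
equivalent to their Lemmas~2.2 and~2.3 combined. The partial summation in
step~(2) is as in their paper. Comparing a multiplicative function with $\mu^2$
by convolution is standard, and Lemma~\ref{lem:hyperbola} is a form of a
classical argument going back to Landau and Axer. The related problem of the
variance of $k$-free integers in short intervals is treated
in~\cite{Hall, Avd, GMR}.

Section~\ref{s:proof} contains the whole proof of Theorem~\ref{thm:main}.
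Section~\ref{s:exponent} explains why the exponent had to be corrected, and
Theorem~\ref{thm:RH} is deduced in Section~\ref{s:RH}.

\begin{notation}
Throughout, $k\geq2$ is an integer, $p$ is a prime, $\mu$ is the M\"obius
function and $\ast$ is Dirichlet convolution. We use $\Prob$ and $\E$ for
probability and expectation, and $F(y^-)$ for the left limit of $F$ at $y$.
Implied constants depend only on the parameters shown as subscripts.
\end{notation}

\section{The proof of Theorem~\ref{thm:main}}\label{s:proof}

\subsection{Randomisation}
Select each prime $p$ independently with probability $\beta_p:=(p^k-1)^{-2}$.
Since $\sum_p\beta_p<\infty$, almost surely only finitely many primes are
selected. Let $T\in\N$ be their product.

\begin{lemma}\label{lem:random}
For every $\epsilon>0$,
\[
Z_k(\epsilon)=\E\lfloor\epsilon T^k\rfloor
=\sum_{m=1}^\infty\Prob\big(T\geq(m/\epsilon)^{1/k}\big).
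\]
\end{lemma}

\begin{proof}
An integer $q$ divides $T^k$ exactly when $q$ is $(k+1)$-free and all its prime
factors are selected. Hence, for a reduced fraction $a/q$,
\[
w(q)=\Prob(q\text{ divides }T^k)=\Prob(a/q\in T^{-k}\Z).
\]
Summing over $a/q\in(0,\epsilon]$ gives the expected size of
$T^{-k}\Z\cap(0,\epsilon]$. This set consists of the points $m/T^k$ with
$1\leq m\leq\epsilon T^k$, and both equalities follow.
\end{proof}

\subsection{Analysing $T$}
Put $f(t):=t^{2k}\,\Prob(T=t)$, and for $\Re s>0$ put
\[
H(s):=\zeta(k)^2\prod_p\left(1-\frac{2p^{-k}}{1+p^{-s}}\right).
\]

\begin{lemma}\label{lem:euler}
We have $H(s)=\sum_{n\geq1}h(n)n^{-s}$, where
$\sum_{n\geq1}|h(n)|n^{-\sigma}\ll_\sigma1$ for every $\sigma>0$. Moreover,
$f=h\ast\mu^2$.
\end{lemma}

\begin{proof}
Expand each $(1+p^{-s})^{-1}$ as a geometric series and multiply out. For
$\Re s=\sigma>0$, the absolute values of the resulting terms add up to at most
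\[
\zeta(2)^2\prod_p\left(1+\frac{2p^{-2}}{1-2^{-\sigma}}\right)<\infty,
\]
which proves the first claim. For real $s>2k$, independence gives
\[
\sum_{t=1}^\infty\frac{f(t)}{t^s}=\E\,T^{2k-s}
=\prod_p\big(1-\beta_p+\beta_pp^{2k-s}\big)
=\prod_p\frac{1+p^{-s}-2p^{-k}}{(1-p^{-k})^2}
=H(s)\prod_p(1+p^{-s}).
\]
The last product is $\sum_r\mu(r)^2r^{-s}$, so comparing coefficients gives
$f=h\ast\mu^2$.
\end{proof}

The mean value of $f$ should therefore be $H(1)/\zeta(2)$. To measure the
error, define for $u,D>0$
\[
R(u):=\sum_{t\leq u}f(t)-\frac{H(1)}{\zeta(2)}\,u,\qquad
\eta(D):=\sup_{z\geq D}\frac{|M(z)|}{z},\qquad
\lambda(u):=u^{-1/8}+\eta(u^{1/8})^{1/2}.
\]
The functions $\eta$ and $\lambda$ are non-increasing, and $\eta\leq1$.

\begin{proposition}\label{prop:R}
For all $u>0$ we have $R(u)\ll u^{1/2}\lambda(u)$.
\end{proposition}

We postpone the proof to \S\ref{s:mobius} and first show how the theorem
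follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By partial summation, for $y>0$,
\begin{equation}\label{eq:tail}
\Prob(T\geq y)=\sum_{t\geq y}\frac{f(t)}{t^{2k}}
=\frac{H(1)}{\zeta(2)}\,\frac{y^{1-2k}}{2k-1}
-\frac{R(y^-)}{y^{2k}}+2k\int_y^\infty\frac{R(u)}{u^{2k+1}}\,\mathrm{d}u.
\end{equation}
Let $x:=\frac12\epsilon^{-1/k}$. For $y>x$ the last two terms are
$O(y^{1/2-2k}\lambda(x))$ by Proposition~\ref{prop:R}. Take
$y=(m/\epsilon)^{1/k}$ and sum over $m$. Lemma~\ref{lem:random} gives
\[
Z_k(\epsilon)=\frac{H(1)\,\zeta(2-1/k)}{(2k-1)\,\zeta(2)}\,\epsilon^{2-1/k}
+O\big(\epsilon^{2-1/(2k)}\lambda(x)\big).
\]
The leading coefficient is $c_k/(2k)$, and $\lambda(x)\to0$ because
$M(z)=o(z)$. This is the asymptotic formula.

For~\eqref{eq:explicit}, let $L(z):=(\log z)^{3/5}(\log\log z)^{-1/5}$, which
is increasing and at most $\log z$ for $z\geq16$. The prime number theorem with
the Vinogradov--Korobov error term (\cite{Wal}, see
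also~\cite[Theorem~12.7]{Ivic}) states that $M(z)\ll ze^{-\gamma_0L(z)}$ for
$z\geq16$ and an absolute constant $\gamma_0\in(0,1]$. Hence
$\lambda(x)\ll\exp\{-\frac12\gamma_0L(x^{1/8})\}$ for large $x$. When
$\epsilon$ is small in terms of $k$ we have
$L(x^{1/8})\geq L(\epsilon^{-1/(9k)})\geq L(1/\epsilon)/(9k)$, so we may take
$\gamma=\gamma_0/18$.
\end{proof}

\subsection{Cancellation in the M\"obius function}\label{s:mobius}
For $v>0$ let $\Delta(v):=\sum_{r\leq v}\mu(r)^2-v/\zeta(2)$. Since
$f=h\ast\mu^2$ and $H(1)=\sum_nh(n)/n$, we have the exact formula
\begin{equation}\label{eq:RDelta}
R(u)=\sum_{n=1}^\infty h(n)\,\Delta(u/n).
\end{equation}

\begin{lemma}\label{lem:hyperbola}
For all $v,D>0$ we have $|\Delta(v)|\leq D+8\eta(D)v/D$.
\end{lemma}

\begin{proof}
From $\mu(r)^2=\sum_{d^2\mid r}\mu(d)$ and $1/\zeta(2)=\sum_d\mu(d)d^{-2}$ we
get
\[
\Delta(v)=\sum_{d=1}^\infty\mu(d)
\left(\left\lfloor\frac{v}{d^2}\right\rfloor-\frac{v}{d^2}\right).
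\]
The terms with $d\leq D$ contribute at most $D$ in absolute value. The interval
$(0,v/d^2]$ contains $\lfloor v/d^2\rfloor$ integers and has length $v/d^2$, so
the terms with $d>D$ add up to
\[
\sum_{1\leq j\leq v/D^2}G(j)-\int_0^{v/D^2}G(z)\,\mathrm{d}z,
\qquad\text{where } G(z):=M\big(\sqrt{v/z}\,\big)-M(D).
\]
For $0<z\leq v/D^2$ we have $|G(z)|\leq2\eta(D)\sqrt{v/z}$. This majorant is
decreasing, so both the sum and the integral have modulus at most
$2\eta(D)\int_0^{v/D^2}\sqrt{v/z}\,\mathrm{d}z=4\eta(D)v/D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:R}]
Write $\lambda=\lambda(u)$ and apply Lemma~\ref{lem:hyperbola} with $v=u/n$.

If $n\leq\sqrt u$, take $D=\lambda\sqrt v$. Then $D\geq u^{1/8}$, so
$\eta(D)\leq\lambda^2$ and $|\Delta(v)|\leq9\lambda\sqrt v$.

If $n>\sqrt u$, take $D=\sqrt v$. Then
$|\Delta(v)|\leq9\sqrt v\leq9u^{1/2-1/8}n^{-1/4}$.

In both cases $|\Delta(u/n)|\leq9\lambda u^{1/2}n^{-1/4}$. Insert this
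into~\eqref{eq:RDelta} and use Lemma~\ref{lem:euler} with $\sigma=1/4$.
\end{proof}

\section{Analysis of the exponent in the error term}\label{s:exponent}

A relative error $o(\epsilon^{1/k})$ in Theorem~\ref{thm:main} would be an
absolute error $o(\epsilon^2)$. This is ruled out by~\eqref{eq:Z} alone.

\begin{proposition}\label{prop:jump}
Let $k\geq2$. There is no $c\in\R$ such that
$Z_k(\epsilon)=c\,\epsilon^{2-1/k}+o(\epsilon^2)$ as $\epsilon\to0^+$.
\end{proposition}

\begin{proof}
As $c\,\epsilon^{2-1/k}$ is continuous, such a formula would force
$Z_k(\epsilon)-Z_k(\epsilon^-)=o(\epsilon^2)$. But for every prime $p$, the jump
of $Z_k$ at $\epsilon=p^{-k}$ is $w(p^k)=(p^k-1)^{-2}>\epsilon^2$.
\end{proof}

The classical pole argument, familiar from lower bounds for $\Delta$, shows
that the exponent $1/k$ is in fact too large by a fixed amount.

\begin{proposition}
If $Z_k(\epsilon)=\frac{c_k}{2k}\epsilon^{2-1/k}
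\big(1+O_{k,\alpha}(\epsilon^{\alpha/k})\big)$ as $\epsilon\to0^+$, then
$\alpha\leq3/4$.
\end{proposition}

\begin{proof}
Suppose not. We may assume that $3/4<\alpha<1$. Let $1<\Re s<k$ and $z:=2-s/k$.
Since
$\int_0^\infty\lfloor\epsilon t^k\rfloor\epsilon^{-z-1}\,\mathrm{d}\epsilon
=t^{2k-s}\zeta(z)/z$, Lemmas~\ref{lem:random} and~\ref{lem:euler} give
\[
\int_0^\infty Z_k(\epsilon)\,\epsilon^{-z-1}\,\mathrm{d}\epsilon
=\frac{\zeta(z)}{z}\,\frac{\zeta(s)H(s)}{\zeta(2s)}.
\]
Use the assumed formula on $(0,1]$, and the bound
$Z_k(\epsilon)\leq\epsilon\sum_tf(t)t^{-k}\ll\epsilon$ on $[1,\infty)$. They
show that the left side continues holomorphically to the strip
$1-\alpha<\Re s<k$, apart from a pole at $s=1$.

This strip contains $s=\rho/2$, where $\rho=\frac12+14.13\ldots i$ is the zero
of $\zeta$ of least positive ordinate. At this point $\zeta(s)\neq0$ by the
choice of $\rho$, and $\zeta(z)\neq0$ because $\Re z>1$. Also $H(s)\neq0$: a
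factor of this absolutely convergent product vanishes only if
$p^{-s}=2p^{-k}-1$, whereas $|p^{-s}|=p^{-1/4}$ is irrational. So the right side
has a pole at $\rho/2$, a contradiction.
\end{proof}

\section{Approximations via zero-free half-planes}\label{s:RH}

\begin{proof}[Proof of Theorem~\ref{thm:RH}]
We may assume that $\delta$ is small enough for $\theta+\delta\leq1/2$, and in
case~(2) also for $\sigma+\delta<1$. We claim that
\begin{equation}\label{eq:power}
\Delta(v)\ll_{\theta,\delta}v^{\theta+\delta}\qquad(v>0).
\end{equation}
This is trivial for $v<1$, where $\Delta(v)=-v/\zeta(2)$, so let $v\geq1$. In
case~(1) it is the theorem of Liu~\cite{Liu} that the Riemann hypothesis implies
$\Delta(v)\ll_\delta v^{11/35+\delta}$. In case~(2) we have
$\eta(D)\ll_{\sigma,\delta}D^{\sigma-1+\delta}$, and~\eqref{eq:power} follows
from Lemma~\ref{lem:hyperbola} with $D=v^\theta$.

By~\eqref{eq:RDelta}, \eqref{eq:power} and Lemma~\ref{lem:euler} we obtain
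$R(u)\ll_{\theta,\delta}u^{\theta+\delta}$. The last two terms
of~\eqref{eq:tail} are then $O_{\theta,\delta}(y^{\theta+\delta-2k})$. Summing
over $y=(m/\epsilon)^{1/k}$ as before leaves the error
$O_{\theta,\delta}(\epsilon^{2-(\theta+\delta)/k})$, which suffices.
\end{proof}

\end{document}
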